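\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,enumitem,amssymb,amsmath,amsthm,mathrsfs,mathpazo,hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}

\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sA}{\mathscr A^i}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\title{Short proofs of existence and base change for algebraic representatives}
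\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the base change and existence theorems of Achter, Casalaina-Martin and Vial for algebraic representatives, with one amendment to each. Base change is obtained by specializing to a single rational point. Existence is obtained from divisors on curves and a Noetherian argument on the generic fiber. Miniversal cycles, rigidity of torsion cycles and alterations are not needed. The amendment to the existence theorem is necessary: we show that the original statement fails over the affine plane in characteristic $2$. The amendment to the base change theorem is a hypothesis on infinite algebraic extensions, where the original proof has a gap. That hypothesis always holds for cycles of codimension $1$, codimension $2$ or dimension $0$ on a smooth proper variety.
\end{abstract}

\maketitle
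\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Picard and Albanese varieties of a smooth projective variety $X$ solve the same universal problem, one for divisors and the other for $0$-cycles. Each receives a homomorphism from the group $\A^i(X)$ of algebraically trivial cycle classes. This homomorphism is \emph{regular}, in that it turns families of cycles into morphisms, and it is initial with that property. A solution of the problem in codimension $i$ is called an \emph{algebraic representative}. Over an algebraically closed field, Murre \cite{Mur} proved that one exists for $i=2$; a gap in his argument was filled by Kahn \cite{Kahn}.

Achter, Casalaina-Martin and Vial \cite{ACMV} regard a regular homomorphism as a natural transformation from a functor $\sA_{X/S}$ of families of cycles to an abelian scheme. This makes sense over any field, and more generally over a base $S$ that is smooth over a regular scheme $\Lambda$; the definitions are recalled in \S\ref{SS:def}. Their main results \cite[Thms.~1 and 2]{ACMV} concern change of field and existence. We prove them in the following form.

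\begin{teoalpha}\label{T:A}
Let $X$ be a scheme of finite type over a field $K$, let $\Omega/K$ be a separable extension, and let $K'$ be the algebraic closure of $K$ in $\Omega$. If $X_\Omega$ has an algebraic representative in codimension $i$, then so does $X$. Conversely, let $\Phi:\sA_{X/K}\to\Ab^i_{X/K}$ be an algebraic representative, and assume:
\begin{enumerate}
\item[$(*)$] either $K'/K$ is finite, or $X_L$ has an algebraic representative for some Galois extension $L/K$ containing $K'$, for instance $L=K^\sep$.
\end{enumerate}
Then $\Phi_\Omega$ is an algebraic representative of $X_\Omega$. In particular:
\begin{enumerate}[label=(\roman*)]
\item the canonical map $\Ab^i_{X_\Omega/\Omega}\to(\Ab^i_{X/K})_\Omega$ is an isomorphism;
\item the map $\A^i(X_\Omega)\to\Ab^i_{X/K}(\Omega)$ is $\Aut(\Omega/K)$-equivariant.
\end{enumerate}
\end{teoalpha}

Condition $(*)$ holds for every $X$ if $\Omega/K$ is finitely generated or regular. It holds for every $\Omega$ if $X$ is smooth and proper and $i\in\{1,2,\dim X\}$ (Corollary~\ref{C:exist}).

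\begin{teoalpha}\label{T:B}
Let $X\to S$ be smooth and proper, and let $i\in\{1,2,\dim_SX\}$. Then $X$ has an algebraic representative in codimension $i$ over an open subset $S^\circ\subseteq S$ that contains all points of codimension at most $1$ and all points of residue characteristic $0$. In particular, $\Ab^i_{X/S}$ exists if $S$ is the spectrum of a field, a Dedekind scheme, or a $\QQ$-scheme.

If moreover $\Lambda$ is the spectrum of a subfield of $\CC$, then:
\begin{enumerate}[label=(\roman*)]
\item for every dominant $\Lambda$-morphism $S'\to S$, with $S'$ smooth, separated and of finite type over $\Lambda$, the canonical map $\Ab^i_{X_{S'}/S'}\to(\Ab^i_{X/S})_{S'}$ is an isomorphism;
\item for $\Omega=\kappa(S)^\sep$, the map $\A^i(X_\Omega)\to\Ab^i_{X/S}(\Omega)$ is an isomorphism on torsion.
\end{enumerate}
\end{teoalpha}

These statements fall short of those in \cite{ACMV} in two places.

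First, \cite[Thm.~2]{ACMV} asserts that one can always take $S^\circ=S$. \emph{This is false}: Proposition~\ref{P:counter} gives counterexamples for $i=1$ and $i=2$, with $S$ the affine plane in characteristic $2$. The proof of \cite[Lem.~4.7]{ACMV} takes the image of an endomorphism of an abelian scheme to be an abelian scheme. That images of abelian schemes can fail to be abelian schemes is explained in \cite{ACMW}.

Second, \cite[Thm.~1]{ACMV} is stated without $(*)$. \emph{We do not prove that version, and we do not know whether it is true.} The argument of \cite{ACMV} does not establish it either: over an infinite Galois extension it controls only the Galois-equivariant regular homomorphisms, and Example~\ref{E:formal} shows that this is not formally enough. Condition $(*)$ can fail only if $X_{K^\sep}$ has no algebraic representative. We know of no such $X$, although Kahn \cite{Kahn} conjectures that there is one.

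\medskip

We now compare the proofs. In \cite{ACMV} both theorems rest on \emph{miniversal cycles}, which are families parameterized by the target abelian variety itself. Change of field then requires Lecomte's rigidity theorem for torsion cycles, a theorem of Beauville on $0$-cycles on abelian varieties, and separable base change for Albanese varieties of incomplete varieties. The last result is proved with alterations in \cite{ACMValb}, and with compactifications and Picard schemes by Schr\"oer \cite{Sch}.

Here it is enough that some family dominates the target, and Theorem~\ref{T:A} uses nothing about torsion cycles. Its main step is Lemma~\ref{L:alb}, which proves the required case of Albanese base change by looking at one fiber of a spread. For Theorem~\ref{T:B}, torsion points are lifted by moving divisors on a curve. The relative representative is then found as a quotient of the generic one, so images are only ever taken over a field.

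Several ingredients are borrowed. Proposition~\ref{P:crit} is the criterion of H.~Saito \cite{Sai} and Murre, and we prove it by Serre's argument for the Albanese variety \cite{Ser}. The use of Chow's trace, and of the universal property for Galois descent, comes from \cite{ACMVdcg,ACMV}. Bounding the dimension by torsion is the idea of Bloch and Murre, and doing so through Jacobians is Kahn's method (A) in \cite{Kahn}. The use of good reduction and purity is taken from \cite{ACMV}. Like the earlier proofs, our proof of Theorem~\ref{T:B} relies on the classical results on torsion cycles recalled in Theorem~\ref{T:input}.

\subsection*{Notation and Conventions}
Throughout, $\Lambda$ is a regular Noetherian scheme, $S$ is smooth, separated and of finite type over $\Lambda$, and $X$ is of finite type over $S$. Arguing one component at a time, we take $\Lambda$ and $S$ to be integral. ``Over a field $K$'' means $\Lambda=S=\Spec K$. Separable extensions need not be algebraic. An extension $\Omega/K$ is \emph{regular} if it is separable and $K$ is algebraically closed in $\Omega$. We use freely that a separable extension of $K$ is the filtered union of its smooth $K$-subalgebras, and that rational points are dense on a smooth scheme over a separably closed field. We write $M[\ell^\infty]$ for the $\ell$-primary torsion of $M$. Numbered references to \cite{ACMV} are to the arXiv version.

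\section{Regular homomorphisms}\label{S:reg}

\subsection{The functor of algebraically trivial cycles}\label{SS:def}
We use the set-up of \cite[\S1]{ACMV}. Over a field, a class is \emph{algebraically trivial} if it is the difference of the fibers, at two rational points, of a cycle class parameterized by a smooth connected scheme.

A \emph{parameter space} is a separated $S$-scheme $T$, smooth and of finite type over $\Lambda$, all of whose components dominate $S$. A \emph{family} on $T$ is a class $Z\in\CH^i(X_T)$ that becomes algebraically trivial over the separable closure of the function field of each component of $T$. The families on $T$ form a group $\sA_{X/S}(T)$, contravariant in $T$ for the refined Gysin maps of \cite{Ful}.

A \emph{regular homomorphism} is a natural transformation $\Phi:\sA_{X/S}\to A$ of group-valued functors, with $A$ an abelian $S$-scheme. Thus each family $Z$ on $T$ gives an $S$-morphism $\Phi(Z):T\to A$. An \emph{algebraic representative} is an initial regular homomorphism, and its target is denoted $\Ab^i_{X/S}$.

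Until \S\ref{S:rel} we work over a field $K$. A family $Z$ on $T$ is \emph{pointed} if $T$ is connected and $Z_{t_0}=0$ for a given $t_0\in T(K)$. Subtracting a constant family shows that every element of $\A^i(X)$ is the fiber of a pointed family at a rational point.

\subsection{Base change}

\begin{lem}\label{L:bc}
Let $\Omega/K$ be a separable extension.
\begin{enumerate}[label=(\roman*)]
\item Every family over $\Omega$ is a pull-back of $Z_\Omega$ for some family $Z$ over $K$. Hence a regular homomorphism over $\Omega$ is determined by its values on the families $Z_\Omega$.
\item For each regular homomorphism $\Phi:\sA_{X/K}\to A$ there is a unique regular homomorphism $\Phi_\Omega:\sA_{X_\Omega/\Omega}\to A_\Omega$ with $\Phi_\Omega(Z_\Omega)=\Phi(Z)_\Omega$ for all $Z$. It is $\Aut(\Omega/K)$-equivariant, and its formation is transitive in towers.
\end{enumerate}
\end{lem}

\begin{proof}
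A family $(T',Z')$ over $\Omega$ has a model $(T,Z)$, with $T$ smooth over a smooth $K$-subalgebra $R\subseteq\Omega$. Algebraic triviality is witnessed by finitely many data, so $Z$ is a family on the smooth $K$-scheme $T$ once $R$ is large enough. Then $Z'$ is the pull-back of $Z_\Omega$ along $T'\to T\times_K\Omega$, which proves (i).

Define $\Phi_\Omega(Z')$ by the composite $T'\to T\xrightarrow{\Phi(Z)}A$. After enlarging $R$, any two models agree and any given morphism of parameter spaces has a model. So $\Phi_\Omega$ is well defined, additive and natural. It is unique by (i), and uniqueness gives the last two assertions.
\end{proof}

\subsection{A criterion for existence}
Call a regular homomorphism $\Phi:\sA_{X/K}\to A$ \emph{dominant} if $\Phi(Z):T\to A$ is dominant for some family $Z$. Dominance is preserved by base change. If $\Phi$ is dominant, a homomorphism $h:A\to B$ is determined by $h\Phi$.

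\begin{lem}[Images]\label{L:image}
Every regular homomorphism $\Phi:\sA_{X/K}\to A$ is a dominant one followed by the inclusion of an abelian subvariety.
\end{lem}

\begin{proof}
Let $k=K^\sep$. For a pointed family $Z$ over $k$, let $A_Z\subseteq A_k$ be the closure of the image of $\Phi_k(Z)$. It is geometrically integral and contains $0$. Choose $Z$ with $\dim A_Z$ maximal. For any pointed family $Z'$, the variety attached to $\pr_1^!Z-\pr_2^!Z'$ contains $A_Z$, and so equals $A_Z$. Thus $A_Z-A_{Z'}\subseteq A_Z$. It follows that $A_Z$ is an abelian subvariety containing every $A_{Z'}$.

In particular $A_Z$ is Galois-stable, and so descends to $K$. It contains $\Phi_k(\A^i(X_k))$, and hence, by density of $k$-points, the image of every family. By Lemma~\ref{L:bc}(i), some family over $K$ dominates it.
\end{proof}

\begin{pro}[Serre, Saito]\label{P:crit}
An algebraic representative exists over $K$ if and only if the targets of the dominant regular homomorphisms have bounded dimension. It is then dominant.
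\end{pro}

\begin{proof}
If $\Ab^i_{X/K}$ exists, its identity map factors through the subvariety given by Lemma~\ref{L:image}. So the algebraic representative is dominant, and the target of any dominant regular homomorphism is a quotient of $\Ab^i_{X/K}$.

Conversely, let $\Phi_0:\sA_{X/K}\to A_0$ be dominant with $\dim A_0$ maximal. Fix a family $Z$ on a connected $T$ with $\Phi_0(Z)$ dominant. Consider the factorizations $\Phi_0=h\Phi_1$ with $\Phi_1:\sA_{X/K}\to A_1$ dominant. By maximality $h$ is an isogeny, so $\Phi_1(Z)$ is dominant and
\[
K(A_0)\subseteq K(A_1)\subseteq K(T).
\]
The algebraic closure of $K(A_0)$ in $K(T)$ is finite over $K(A_0)$, so $\deg h$ is bounded. Choose $\Phi_1$ with $\deg h$ maximal. Given $\Psi:\sA_{X/K}\to B$, let $C\subseteq A_1\times B$ be the subvariety that Lemma~\ref{L:image} attaches to $(\Phi_1,\Psi)$. Then $C\to A_1$ is an isogeny of degree $1$. Hence $\Psi$ factors through $\Phi_1$, and does so uniquely by dominance.
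\end{proof}

\section{Descent along separable field extensions}\label{S:desc}

Let $\Omega/K$ be separable. We say that a regular homomorphism $\Psi$ over $\Omega$ \emph{comes from $K$} if $\Psi=h\Phi_\Omega$ for some regular homomorphism $\Phi$ over $K$ and some homomorphism $h$ of abelian varieties over $\Omega$.

\subsection{Regular extensions}
A smooth connected pointed scheme $T$ of finite type over a field has an Albanese morphism, that is, an initial pointed morphism to an abelian variety (\cite{Ser}, \cite[Thm.~A.1]{Wit}). The next statement is a case of the base change theorem of \cite{ACMValb,Sch}. We prove it directly.

\begin{lem}[Specialization]\label{L:alb}
Let $k$ be separably closed and let $\Omega/k$ be separable. Let $T$ be a smooth connected pointed $k$-scheme of finite type, with Albanese morphism $a:T\to P$. Then every pointed morphism $f:T_\Omega\to B$ to an abelian variety over $\Omega$ is the composite of $a_\Omega$ and a homomorphism $P_\Omega\to B$.
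\end{lem}

\begin{proof}
Let $C\subseteq P_\Omega\times B$ be the abelian subvariety generated by $g=(a_\Omega,f)$. This means that, for large $n$, the map
\[
g_n:T_\Omega^{2n}\longrightarrow C,\qquad (t_j)\longmapsto\textstyle\sum_j(-1)^jg(t_j),
\]
is dominant. It suffices to show that the projection $\pi:C\to P_\Omega$ is an isomorphism.

Spread out over $U=\Spec R$, where $R\subseteq\Omega$ is a smooth $k$-subalgebra. We get an abelian scheme $\mathcal C/U$, a pointed morphism $g:T_U\to\mathcal C$, and a homomorphism $\pi:\mathcal C\to P_U$ with $\pi g=a_U$. After shrinking $U$, the map $g_n$ is dominant on every fiber.

Pick $u\in U(k)$. The morphism $g_u:T\to\mathcal C_u$ is defined over $k$, so $g_u=ha$ for a homomorphism $h:P\to\mathcal C_u$. Since $g_u$ generates $\mathcal C_u$, the map $h$ is surjective. Since $\pi_uha=a$, we have $\pi_uh=\id$. Therefore $\pi_u$ is an isomorphism. A homomorphism of abelian schemes that is an isomorphism on one fiber is an isomorphism over a neighborhood of that point. So $\pi$ is an isomorphism at the generic point of $U$, and hence over $\Omega$.
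\end{proof}

Let $\Omega/K$ be regular, and let $B$ be an abelian variety over $\Omega$. Chow's \emph{trace} of $B$ is the final pair $(A,\tau)$ consisting of an abelian variety $A/K$ and a homomorphism $\tau:A_\Omega\to B$. It exists, it commutes with separable algebraic extension of $K$, and $\ker\tau$ is infinitesimal \cite[Thms.~6.2, 6.4 and 6.12]{Con}.

\begin{pro}\label{P:regular}
If $\Omega/K$ is regular, then every regular homomorphism $\Psi:\sA_{X_\Omega/\Omega}\to B$ comes from $K$.
\end{pro}

\begin{proof}
Let $(A,\tau)$ be the trace of $B$. We claim that for each family $(T,Z)$ over $K$ there is a unique morphism $\Phi(Z):T\to A$ with
\[
\tau\circ\Phi(Z)_\Omega=\Psi(Z_\Omega).
\]
Granting this, uniqueness makes $\Phi$ additive and natural, and $\Psi=\tau\Phi_\Omega$ by Lemma~\ref{L:bc}(i).

Uniqueness holds because $T_\Omega$ is reduced and $\ker\tau$ is infinitesimal. By uniqueness and Galois descent, existence can be checked after replacing $\Omega/K$ with $\Omega K^\sep/K^\sep$. So assume that $K$ is separably closed and $T$ is connected. If $Z$ is pointed, then $\Psi(Z_\Omega)$ factors through a homomorphism $P_\Omega\to B$ by Lemma~\ref{L:alb}, and that homomorphism factors through the trace. This proves the claim for pointed families, and therefore for their pull-backs and for sums of these. A constant family is a pull-back of a pointed one, by \S\ref{SS:def}. Finally, any $Z$ is the sum of the constant family $T\times Z_{t_0}$, where $t_0\in T(K)$, and a pointed family.
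\end{proof}

\subsection{Algebraic extensions}

\begin{pro}\label{P:algebraic}
Let $L/K$ be a separable algebraic extension. A regular homomorphism $\Psi:\sA_{X_L/L}\to B$ comes from $K$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $L/K$ is finite;
\item $L/K$ is Galois and $\Psi$ is an algebraic representative.
\end{enumerate}
\end{pro}

\begin{proof}
(i) The Weil restriction $A=\Res_{L/K}B$ is an abelian variety with $A(T)=B(T_L)$. Define $\Phi(Z)\in A(T)$ to be $\Psi(Z_L)$. If $h:A_L\to B$ is the adjunction map, then $\Psi=h\Phi_L$ by Lemma~\ref{L:bc}(i).

(ii) By Proposition~\ref{P:crit} and Lemma~\ref{L:bc}(i), there is a family $Z$ over $K$ such that $f=\Psi(Z_L)$ is dominant. Choose a finite subextension $K_1/K$ over which $B$ and $f$ are defined. For $\sigma\in\Gal(L/K_1)$, the conjugate ${}^\sigma\Psi$ is again a regular homomorphism to $B$, so ${}^\sigma\Psi=h\Psi$ for an endomorphism $h$. Evaluating on $Z_L$ gives $f=hf$, so $h=\id$. Thus $\Psi(Z'_L)$ descends to $K_1$ for every family $Z'$ over $K_1$. So $\Psi$ is the base change of a regular homomorphism over $K_1$, and (i) applies to the latter.
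\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}
The first assertion follows from Proposition~\ref{P:crit}, since base change preserves dominance.

Now let $\Phi$ be an algebraic representative over $K$. Its base change to a separable extension is dominant. So that base change is initial as soon as every regular homomorphism over the extension comes from $K$. As $\Omega/K'$ is regular, Proposition~\ref{P:regular} reduces us to showing that $\Phi_{K'}$ is initial.

If $K'/K$ is finite, this follows from Proposition~\ref{P:algebraic}(i). Otherwise let $L$ be as in $(*)$. By Proposition~\ref{P:algebraic}(ii), the algebraic representative of $X_L$ comes from $K$. Hence so does every regular homomorphism over $L$, and $\Phi_L$ is initial. Given $\Psi$ over $K'$, we then have $\Psi_L=h\Phi_L$ for a unique $h$. By uniqueness $h$ is $\Gal(L/K')$-invariant, so it descends to $K'$, and $\Psi=h\Phi_{K'}$.

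Thus $\Phi_\Omega$ is an algebraic representative, which gives (i). Item (ii) is part of Lemma~\ref{L:bc}(ii). \qed

\section{Existence over a field}\label{S:exist}

\subsection{Lifting torsion points}

\begin{pro}\label{P:tors}
Let $k$ be separably closed of characteristic exponent $p$, and let $\Phi:\sA_{X/k}\to A$ be dominant. Then $\A^i(X)[\ell^\infty]\to A(k)[\ell^\infty]$ is surjective for every prime $\ell\neq p$.
\end{pro}

\begin{proof}
Let $Z$ be a pointed family on a curve $C$. Let $C'$ be the smooth projective model of $C_{\bar k}$, and let $J$ be its Jacobian. The morphism $f=\Phi(Z)$ induces a homomorphism $f_*:J\to A_{\bar k}$. An extension of $Z_{\bar k}$ to $C'\times X_{\bar k}$ induces a homomorphism $Z_*:J(\bar k)\to\CH^i(X_{\bar k})$.

By Bertini's theorem, two rational points of a smooth connected $k$-scheme are joined by a chain of smooth connected curves meeting at rational points. So the fibers of pointed families on curves generate $\A^i(X)$. Since $\Phi(\A^i(X))$ is dense in $A$, a finite product of such Jacobians surjects onto $A_{\bar k}$. A surjection of abelian varieties is surjective on $\ell$-primary torsion. It is therefore enough to lift $f_*\alpha$, for one curve $C$ and one $\alpha\in J(\bar k)[\ell^n]$.

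We first represent $\alpha$ by a divisor supported on $C(k)$. Let $\bar C$ be the regular projective model of $C$ over $k$. Since $\bar k/k$ is purely inseparable, every divisor on $C'$ becomes a pull-back from $\bar C$ after multiplication by $p^m$, for all large $m$. Taking $p^m\equiv1\pmod{\ell^n}$, we see that $\alpha$ is represented by a divisor on $\bar C$. Write this divisor as a difference of very ample ones. By Bertini's theorem, general members of the two linear systems lie in $C$ and are \'etale over $k$. Hence $\alpha=[\sum n_jc_j]$ with $c_j\in C(k)$.

Put $z=\sum n_jZ_{c_j}\in\A^i(X)$. Then $\Phi(z)=f_*\alpha$, and $z_{\bar k}=Z_*\alpha$ is torsion. The kernel of $\CH^i(X)\to\CH^i(X_{\bar k})$ is torsion, so $z$ is torsion. Its $\ell$-primary component is the required lift.
\end{proof}

\subsection{Torsion cycles and cohomology}
We need the following known results on torsion cycles.

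\begin{teo}\label{T:input}
Let $X$ be smooth and proper over a field $K$, and let $i\in\{1,2,\dim X\}$.
\begin{enumerate}[label=(\roman*)]
\item For $\ell$ invertible in $K$, the Galois module $\CH^i(X_{K^\sep})[\ell^\infty]$ is a subquotient of $H^{2i-1}(X_{K^\sep},\QQ_\ell/\ZZ_\ell(i))$.
\item If $K=\CC$ and $X$ is projective, then the Abel--Jacobi map from $\A^i(X)$ onto its image is a regular homomorphism that is injective on torsion.
\end{enumerate}
\end{teo}

For $i=1$ these follow from the Kummer and exponential sequences. For $i=\dim X$ they are Roitman's theorem; see \cite{Blo}, and \cite{Gei} for non-projective $X$. For $i=2$ they are consequences of the Merkurjev--Suslin theorem \cite{MS}; see \cite[Prop.~3.1 and Rem.~3.2]{CTR} and \cite[Thm.~10.3]{Mur}. Neither group in (i) changes on passing from $K^\sep$ to $\bar K$.

\begin{cor}\label{C:exist}
Let $X$ be of finite type over $K$, and suppose that $\A^i(X_{K^\sep})[\ell]$ is finite for some prime $\ell$ invertible in $K$. Then $X$ has an algebraic representative, and its formation commutes with every separable extension of $K$. This applies if $X$ is smooth and proper and $i\in\{1,2,\dim X\}$.
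\end{cor}

\begin{proof}
If $\A^i(X_{K^\sep})[\ell]$ has order $\ell^r$, then $\A^i(X_{K^\sep})[\ell^\infty]$ embeds in $(\QQ_\ell/\ZZ_\ell)^r$. By Proposition~\ref{P:tors}, the target $A$ of a dominant regular homomorphism over $K^\sep$ satisfies $2\dim A\leq r$. By Proposition~\ref{P:crit}, $X_{K^\sep}$ has an algebraic representative, so Theorem~\ref{T:A} applies. The last assertion follows from Theorem~\ref{T:input}(i), since the cohomology group there is cofinitely generated.
\end{proof}

\section{Algebraic representatives over a base}\label{S:rel}

In this section $K=\kappa(S)$. We use three standard extension theorems.
\begin{enumerate}[label=(E\arabic*)]
\item A rational $S$-map from a regular scheme to an abelian $S$-scheme is defined everywhere \cite[\S8.4, Cor.~6]{BLR}. In particular, homomorphisms between generic fibers of abelian $S$-schemes extend uniquely.
\item An abelian variety over the fraction field of a discrete valuation ring has good reduction if its $\ell$-primary torsion is unramified, for a prime $\ell$ invertible in the ring \cite[Thm.~1]{ST}.
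\item On a regular Noetherian $\QQ$-scheme, an abelian scheme given outside a closed subset of codimension at least $2$ extends to an abelian scheme \cite[Cor.~4.5]{Gro}.
\end{enumerate}

\subsection{Passing to the generic fiber}
Let $A$ be an abelian variety over $K$. A \emph{generic regular homomorphism} to $A$ is a natural transformation from $\sA_{X/S}$ to the group-valued functor $T\mapsto A(T_K)$. This notion does not change when $S$ is replaced by a dense open subset. By (E1), a regular homomorphism to an abelian $S$-scheme is the same as a generic regular homomorphism to its generic fiber.

Every family over $K$ spreads out to a family whose parameter space is smooth over $S$. So, as in Lemma~\ref{L:bc}, a generic regular homomorphism $\Phi$ induces a regular homomorphism $\Phi_K:\sA_{X_K/K}\to A$.

\begin{lem}\label{L:generic}
The map $\Phi\mapsto\Phi_K$ is injective. It is bijective if $\operatorname{char}K=0$ or $S=\Lambda$.
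\end{lem}

\begin{proof}
In the last two cases $T_K$ is smooth over $K$ for every parameter space $T$. The inverse map then sends $\Psi$ to $Z\mapsto\Psi(Z_K)$.

In general, suppose that $\Phi_K=0$, so that $\Phi$ vanishes on parameter spaces that are smooth over $S$. Let $Z$ be a family on a connected $T$. To prove $\Phi(Z)=0$, we may replace $T$ by a connected \'etale neighborhood of its generic point. So we may assume that $Z=v_1^!Y-v_0^!Y$, where $V\to T$ is smooth with geometrically connected fibers, $v_0$ and $v_1$ are sections, and $Y\in\CH^i(X_V)$. Then $Z$ is a pull-back of the family $\delta Y=\pr_1^!Y-\pr_2^!Y$ on $V\times_TV$. It suffices to show that $\Phi(\delta Y)=0$, and for this we may forget the sections and shrink $V$.

The field $\kappa(V)$ is purely inseparable, of some finite degree $q$, over a separable extension of $K$. After shrinking $V$ we thus have a finite flat radicial $S$-morphism $\pi:V\to V_0$ of degree $q$, with $V_0$ smooth over $S$. As $\pi^*\pi_*Y=qY$, the family $q\,\delta Y$ is a pull-back of the family $\delta(\pi_*Y)$ on the component of $V_0\times_SV_0$ that contains the diagonal. This component is smooth over $S$, so $\Phi(\delta Y)$ takes values in the finite scheme $A[q]$. It is therefore constant on the generic fiber of $V\times_TV\to T$, which is geometrically integral. It vanishes on the diagonal, so it is zero.
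\end{proof}

\begin{pro}\label{P:quotient}
If $\Ab^i_{X_K/K}$ exists, then there is an initial generic regular homomorphism. Its target $Q$ is a quotient of $\Ab^i_{X_K/K}$, and equals $\Ab^i_{X_K/K}$ if $\operatorname{char}K=0$ or $S=\Lambda$.
\end{pro}

\begin{proof}
A generic regular homomorphism $\Phi$ to $A$ gives a homomorphism $h_\Phi:\Ab^i_{X_K/K}\to A$, which determines $\Phi$ by Lemma~\ref{L:generic}. By Noetherianity, choose $\Phi$ with the subgroup scheme $\ker h_\Phi$ minimal, and let $Q$ be the image of $h_\Phi$. By the same lemma, the composite of $\Phi$ with $A\to A/Q$ is zero. So $\Phi$ takes values in $Q$.

For any other $\Psi$ we have $\ker h_{(\Phi,\Psi)}=\ker h_\Phi\cap\ker h_\Psi$, so $\ker h_\Phi\subseteq\ker h_\Psi$. Hence $h_\Psi$ factors uniquely through $Q$, and so does $\Psi$. The last assertion follows from the bijectivity in Lemma~\ref{L:generic}.
\end{proof}

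\subsection{Proof of Theorem~\ref{T:B}}
Let $Q$ be given by Corollary~\ref{C:exist} and Proposition~\ref{P:quotient}. Let $S^\circ$ be the set of points of $S$ near which $Q$ extends to an abelian scheme. By (E1), the local extensions glue to an abelian scheme over $S^\circ$, and this is an algebraic representative of $X_{S^\circ}/S^\circ$.

Let $s\in S$ have codimension $1$, and let $\ell$ be invertible at $s$. By Proposition~\ref{P:tors} and Theorem~\ref{T:input}(i), the Galois module $Q(K^\sep)[\ell^\infty]$ is a subquotient of $H^{2i-1}(X_{K^\sep},\QQ_\ell/\ZZ_\ell(i))$. The latter is unramified at $s$ by smooth and proper base change, so $s\in S^\circ$ by (E2). If $s$ is any point of residue characteristic $0$, then (E3), applied to $\Spec\mathcal O_{S,s}$, now gives $s\in S^\circ$. This proves the existence statement.

Assume from now on that $\Lambda$ is the spectrum of a subfield of $\CC$. Then $S^\circ=S$, and the generic fiber of $\Ab^i_{X/S}$ is $\Ab^i_{X_K/K}$. The same holds for $S'$. So the map in (i) is an isomorphism on generic fibers by Corollary~\ref{C:exist}, and hence an isomorphism by (E1).

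The map in (ii) is surjective on torsion by Proposition~\ref{P:tors}. For injectivity, choose an embedding of abstract fields $\Omega\subseteq\CC$. Since $\Omega$ is algebraically closed, $\CH^i(X_\Omega)\to\CH^i(X_\CC)$ is injective. By Corollary~\ref{C:exist}, it is then enough to show that the algebraic representative of $X_\CC$ is injective on torsion. Choose a birational morphism $\pi:\widetilde X\to X_\CC$ with $\widetilde X$ smooth and projective. As $\pi_*\pi^*=\id$, Theorem~\ref{T:input}(ii) shows that $\pi^*$ followed by the Abel--Jacobi map of $\widetilde X$ is a regular homomorphism that is injective on torsion. It factors through the algebraic representative, which is therefore injective on torsion as well. \qed

\section{Two examples}\label{S:ex}

This section explains the two amendments. It is not used in the proofs above.

\subsection{A family with no algebraic representative}
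Let $k$ be algebraically closed of characteristic $2$. Let $\Lambda=S=\Spec k[x,y]$, with function field $K$. Let $E/k$ be a supersingular elliptic curve, so that $\alpha_2\subseteq E$. Let $W/k$ be a supersingular Enriques surface \cite{BM}. Its Albanese variety is trivial, and it carries a nontrivial $\alpha_2$-torsor $Y\to W$. Both properties persist over $\bar K$. Define
\[
\iota:(\alpha_2)_S\to E^2_S,\quad a\mapsto(xa,ya),\qquad\quad X=(Y_S\times_SE^2_S)/\alpha_2,
\]
where $\alpha_2$ acts diagonally, through $\iota$ on the second factor. Then $X$ is an $E^2$-torsor over $W_S$, and so is smooth and proper over $S$.

The construction is of the type introduced by Igusa and Serre. The surface $B=E^2_K/\iota(\alpha_2)$ is the generic member of Moret-Bailly's pencil \cite{MB}. Step~2 below is the well-known failure of (E3) in positive characteristic; cf.~\cite[\S6]{dJO}.

\begin{pro}\label{P:counter}
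The $S$-scheme $X$ has no algebraic representative in codimension $1$, and $X\times\mathbb P^1$ has none in codimension $2$.
\end{pro}

\begin{proof}
\emph{Step 1: the projection $X_K\to B$ is an Albanese morphism.} As $X_K$ is smooth and proper with a rational point, we may check this over $\bar K$. Let $f:X_{\bar K}\to A$ be a morphism to an abelian variety. By the rigidity lemma, $f(e+z)-f(z)=h(e)$ for a homomorphism $h:E^2_{\bar K}\to A$. So the pull-back of $f$ to $(Y\times E^2)_{\bar K}$ has the form $(w,e)\mapsto g(w)+h(e)$, with $g$ equivariant along $-h\iota$.

If $h\iota\neq0$, then $h\iota$ embeds $\alpha_2$ in $A$, and $Y_{\bar K}$ is a pull-back of the torsor $A\to A/\alpha_2$ along a morphism $W_{\bar K}\to A/\alpha_2$. That morphism is constant, which contradicts the nontriviality of $Y_{\bar K}$. So $h\iota=0$. Then $g$ descends to $W_{\bar K}$ and is constant, and $f$ factors through $B$.

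It follows that $\Ab^1_{X_K/K}$, which is the Picard variety of $X_K$, is $B^\vee$.

\emph{Step 2: $B$ does not extend to an abelian scheme $\mathcal B/S$.} Otherwise, by (E1), the quotient map extends to $q:E^2_S\to\mathcal B$. Multiplication by $2$ factors through $q$, so $q$ is an isogeny, and it has degree $2$ on every fiber. We have $q\iota=0$, since this holds generically. Thus $q$ kills $\alpha_2\times0$ over the punctured $x$-axis, and hence over the whole axis. Likewise it kills $0\times\alpha_2$ over the $y$-axis. At the origin its kernel then has order at least $4$, a contradiction.

\emph{Step 3: $B^\vee$ embeds in the generic fiber of an abelian $S$-scheme.} The map $a\mapsto(a,xa,ya)$ is a closed immersion $(\alpha_2)_S\to E^3_S$. The quotient is an abelian scheme $\mathcal P$. Projection to the last two factors gives an exact sequence $0\to E_K\to\mathcal P_K\to B\to0$. Its dual embeds $B^\vee$ in $\mathcal P^\vee_K$.

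\emph{Step 4: conclusion.} By Step~1 and Lemma~\ref{L:generic}, regular homomorphisms from $\mathscr A^1_{X/S}$ to an abelian scheme correspond to homomorphisms from $B^\vee$ to its generic fiber. Suppose that $h:B^\vee\to\mathcal Q_K$ corresponds to an initial one. By Step~3, $h$ is a closed immersion. It is also surjective. Indeed, otherwise Poincar\'e reducibility gives a nonzero endomorphism of $\mathcal Q_K$ that kills the image of $h$; it extends to $\mathcal Q$, against the uniqueness in the universal property. So $\mathcal Q^\vee$ extends $B$, which contradicts Step~2.

Finally, $\mathscr A^2_{X\times\mathbb P^1/S}=\mathscr A^2_{X/S}\oplus\mathscr A^1_{X/S}$ by the projective bundle formula. If this functor had an algebraic representative, projection to the second summand would induce an idempotent $e$ on it. The direct factor $\ker(1-e)$ would then be an algebraic representative for $\mathscr A^1_{X/S}$.
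\end{proof}

\subsection{Infinite algebraic extensions}
In \cite[Thm.~5.9]{ACMV}, existence over a Galois extension $L$ is deduced from existence over $K$ by combining Saito's criterion with the descent of Galois-equivariant regular homomorphisms. The criterion, however, requires a bound for all dominant regular homomorphisms over $L$. When $L/K$ is infinite, these are not known to be defined over a finite subextension. The following functor is a filtered union of abelian varieties, and it shows that the missing step is not formal. We do not claim that it arises from Chow groups.

\begin{exa}\label{E:formal}
Let $E$ be an elliptic curve over $\QQ$. On smooth $\QQ$-schemes of finite type, put
\[
F(T)=E(T_{\bar\QQ})=\varinjlim_L\,(\Res_{L/\QQ}E_L)(T),
\]
where $L$ runs over the number fields in $\bar\QQ$. A natural transformation from $F$ to an abelian variety $A/\QQ$ amounts to homomorphisms $u_L:E_L\to A_L$ with $u_L=\operatorname{Tr}_{L'/L}u_{L'}$ for $L\subseteq L'$. Once all homomorphisms $E_{\bar\QQ}\to A_{\bar\QQ}$ are defined over $L$, this reads $u_L=[L':L]\,u_{L'}$. These homomorphisms form a lattice, so $u_L=0$. Thus $F\to0$ is initial over $\QQ$.

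Over $\bar\QQ$, on the other hand, $F$ becomes the functor of locally constant maps from $\Gal(\bar\QQ/\QQ)$ to $E$. Evaluation at $n$ distinct elements maps it onto $E^n$, for every $n$. So there is no initial object over $\bar\QQ$.
\end{exa}

\end{document}
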